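# A short proof that superrosy division rings are centrally finite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hempel and Palacín proved that a division ring with a superrosy theory has finite dimension over its centre. We give a short proof that uses only the basic properties of the rank and linear algebra. The main observation is that, in characteristic zero, two elements with $uv-vu=\pm1$ are conjugate, because each is conjugate to $u+v$.

## 1. Introduction

A division ring is *centrally finite* if it has finite dimension over its centre. We reprove the following result.

**Theorem** (Hempel–Palacín [HP, Theorem 2.9]). *A division ring with a superrosy theory is centrally finite.*

### Previous work

Superstable division rings are commutative, by Cherlin and Cherlin–Shelah [C, CS]. So are supersimple ones, by Pillay, Scanlon and Wagner [PSW]. The real quaternions show that superrosy division rings need not be commutative.

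Short proofs of central finiteness are known in positive characteristic ([M], [HP, §3]), for finite burden [HP, §4], and for a fine real-valued dimension [W]. They do not cover arbitrary ordinal rank in characteristic zero. To my knowledge, the only proof of the full theorem is the original one. It has eleven steps, and it relies on Schlichting's theorem on commensurable subgroups and on Kaplansky's commutativity theorem.

### What is new

The proof below makes two simplifications.

1. **A symmetry replaces the longest part of the argument.** Both proofs end by conjugating an element to its negative. To achieve this, [HP] extracts roots of central elements using Kaplansky's theorem, proves that $Z(D)^\times$ is divisible, and constructs an isomorphism $Z(D)^+\cong Z(D)^\times$. We observe instead that $ax-xa=1$ gives a chain of conjugacies
$$a\ \sim\ a+x\ \sim\ x\ \sim\ x-a\ \sim\ -a .$$
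This makes Lemma 2.8 and Steps 4, 6, 9 and 11 of [HP] unnecessary.

2. **The pigeonhole principle replaces Schlichting's theorem** in showing that large additive subgroups have finite index (Lemma 1).

We keep several ideas from [HP]: the minimal counterexample, wide subgroups, surjectivity of inner derivations, the logarithmic derivative on the centre of a centralizer, and the chain condition on these centres. The first three have precursors in [PSW]. No lemma of either paper is assumed. The two textbook facts on division rings that we use, which [HP] also uses, are proved in the appendix.

## 2. Setting

Having dimension at most $N$ over the centre is a first-order property, so we may work in an $\aleph_0$-saturated model. "Definable" means definable with parameters, imaginaries allowed.

In a superrosy theory, each nonempty definable set $X$ has an ordinal rank $\operatorname{rk}X$, the supremum of the thorn-$U$-ranks of the types in $X$. We use only the following properties.

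- **(R1)** $\operatorname{rk}X=0$ if and only if $X$ is finite.
- **(R2)** Definable bijections preserve rank.
- **(R3)** For definable groups $H\le G$, the Lascar inequalities hold, where $\oplus$ is the natural sum of ordinals:
$$\operatorname{rk}H+\operatorname{rk}(G/H)\ \le\ \operatorname{rk}G\ \le\ \operatorname{rk}H\oplus\operatorname{rk}(G/H).$$
- **(R4)** $\operatorname{rk}E^\times=\operatorname{rk}E$ for every definable division ring $E$.

Properties (R1)–(R3) are standard (see [EKP]) and are the axioms listed in [HP, §2]. Property (R4) holds because deleting $0$ removes just one type, of rank $0$. The comparison of $E^\times$ with $E$ is also used, without comment, in [HP, Corollary 2.7 and Step 8]. Our proof applies to every definable division ring in an $\aleph_0$-saturated structure with such a rank.

By (R3), subgroups and quotients of $G$ have rank at most $\operatorname{rk}G$. By (R1) and (R3),

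$$\text{if } H \text{ has infinite index in } G, \text{ then } \operatorname{rk}H<\operatorname{rk}G. \tag{$*$}$$

In particular, *a proper definable division subring $F$ of an infinite definable division ring $E$ has smaller rank*. Indeed, the additive quotient $E/F$ is infinite: this is clear if $F$ is finite, and otherwise $E/F$ is a nonzero vector space over an infinite division ring.

**Notation.** Fields are commutative, and vector spaces are right vector spaces. In a division ring $D$, let $C(S)$ be the centralizer of $S$. For $a\in D$, the map
$$\delta_a(y)=[a,y]=ay-ya$$
is a $C(a)$-linear derivation with kernel $C(a)$. Put $K(a)=C(C(a))$. Since $a\in C(a)$, this is the centre of $C(a)$, so it is a field containing $a$. All these objects are definable if $D$ is.

**Fact** (see [L, (15.8) and (13.10)], or the appendix). *Let $D$ be a division ring that is not centrally finite. Then:*

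*(a) $D$ has infinite dimension over each of its subfields;*

*(b) $C(a)$ is infinite for every $a\in D$.*

## 3. Two lemmas

**Lemma 1.** *Let $F\subseteq E$ be definable division rings, with $E$ of infinite dimension over $F$. Let $f$ be a definable homomorphism, either $E^+\to E^+$ with kernel $F$, or $E^\times\to E^+$ with kernel $F^\times$. Then $\operatorname{im}f$ has finite index in $E^+$.*

*Proof.* Write $\operatorname{rk}E=\omega^\alpha\cdot n+\beta$, with $0<n<\omega$ and $\beta<\omega^\alpha$. For definable $X$ with $\operatorname{rk}X\le\operatorname{rk}E$, let $d(X)$ be the coefficient of $\omega^\alpha$ in $\operatorname{rk}X$. Both sums in (R3) add these coefficients, so
$$d(G)=d(H)+d(G/H).$$
For every $m$, the group $F^m$ embeds definably in $E^+$, so $m\,d(F)\le n$. Hence $d(F)=0$. It follows that $d(\operatorname{im}f)=n$, using (R4) in the multiplicative case.

Call a definable subgroup $H\le E^+$ *wide* if $d(H)=n$, or equivalently if $d(E/H)=0$. If $H$ and $H'$ are wide, so is $H\cap H'$, because $H/(H\cap H')$ embeds in $E/H'$. Choose a wide subgroup $H$ of least rank. After intersecting it with $\operatorname{im}f$, we may assume $H\subseteq\operatorname{im}f$. Let $\pi\colon E\to E/H$ be the projection. It suffices to show that $\pi(E)$ is finite.

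For $\lambda\in E^\times$, the groups $\lambda H$ and $H\lambda$ have the same rank as $H$, so they too are wide of least rank. Each meets $H$ in a wide subgroup, which has finite index in it by $(*)$. Thus $\pi(\lambda H)$ and $\pi(H\lambda)$ are finite. The conditions $|\pi(\lambda H)|>k$, for $k<\omega$, are first-order in $\lambda$ over a fixed finite set of parameters. By saturation, there is therefore a $k$ with $|\pi(\lambda H)|\le k$ for all $\lambda\in E$.

As $H$ is infinite, we can fix distinct $h_0,\dots,h_k\in H$. For each $\lambda\in E$, the pigeonhole principle gives $i<j$ with $\lambda(h_i-h_j)\in H$. So
$$E=\bigcup_{i<j}H\,(h_i-h_j)^{-1}.$$
Each of these finitely many sets has finite image under $\pi$. Hence $\pi(E)$ is finite. ∎

**Lemma 2.** *In a definable division ring of characteristic zero, any two elements $u,v$ with $[u,v]=\pm1$ are conjugate.*

*Proof.* The hypothesis is symmetric in $u$ and $v$, so it suffices to show that $u$ is conjugate to $u+v$. Put $\delta=\delta_u$ and $K=K(v)$.

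Let $c\in C(v)$, and consider the identity
$$\delta[y,c]=[\delta y,c]+[y,\delta c].$$
Taking $y=v$ gives $\delta c\in C(v)$, since $\delta v=\pm1$ is central. Taking $y\in K$ then gives $[\delta y,c]=0$. As $c$ was arbitrary, $\delta(K)\subseteq K$.

So $\delta$ is a derivation of the field $K$, with field of constants $F=K\cap C(u)$. If $v$ had a minimal polynomial $P$ over $F$, then $0=\delta(P(v))=\pm P'(v)$, which is impossible in characteristic zero. Hence $K$ has infinite dimension over $F$.

The logarithmic derivative
$$K^\times\to K^+,\qquad t\mapsto t^{-1}\delta t=t^{-1}ut-u,$$
is a definable homomorphism with kernel $F^\times$. Its image has finite index by Lemma 1. Since $K^+$ is divisible, the image is all of $K$. In particular it contains $v$, so $t^{-1}ut=u+v$ for some $t$. ∎

## 4. Proof of the Theorem

Suppose that some definable division ring is not centrally finite, and choose such a ring $D$ of least rank. Let $q$ be the characteristic of $D$ if this is positive, and let $q=2$ otherwise.

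**Claim.** *If $a\in D$ is noncentral, then $a^q$ is noncentral and $C(a)\subsetneq C(a^q)$.*

We first show that $\delta_a$ is onto. The proper division subring $C(a)$ has smaller rank than $D$, so it has finite dimension over its centre $K(a)$. By Fact (a), $D$ has infinite dimension over $K(a)$, and hence over $C(a)$. By Lemma 1, $D/\delta_a(D)$ is finite. It is also a vector space over $C(a)$, which is infinite by Fact (b). So it is zero.

Now choose $x$ with $\delta_a(x)=[a,x]=1$.

*Positive characteristic.* Left and right multiplication by $a$ commute, so $\delta_{a^q}=(\delta_a)^q$. This map is onto, so $a^q$ is noncentral. It kills $x$, since $(\delta_a)^2(x)=\delta_a(1)=0$. Thus $x$ commutes with $a^q$ but not with $a$.

*Characteristic zero.* We have $[a^2,x]=2a\ne0$, so $a^2$ is noncentral. By Lemma 2, both $a$ and $-a$ are conjugate to $x$. Hence $t^{-1}at=-a$ for some $t$, and this $t$ commutes with $a^2$ but not with $a$. The claim is proved.

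Take any noncentral $a$. By the claim, $K(a^q)\subseteq K(a)$ and $a\in K(a)\setminus K(a^q)$. Since $a^q$ is again noncentral, we can iterate and obtain a chain of definable fields
$$K(a)\supsetneq K(a^q)\supsetneq K(a^{q^2})\supsetneq\cdots.$$
The chain does not terminate, so all its members are infinite. Their ranks therefore form an infinite strictly decreasing sequence of ordinals, a contradiction. ∎

## Appendix: proof of the Fact

These arguments are classical and use no model theory.

**(a)** Suppose that $D$ has finite dimension $m$ over a subfield $K$. The $K$-linear endomorphisms of $D$ form a $K$-space of dimension $m^2$ under $(\varphi k)(y)=\varphi(y)k$, and they include all left multiplications. So any $m^2+1$ elements $a_i\in D$ satisfy an identity
$$\sum_i a_i\,y\,k_i=0\qquad\text{for all }y\in D,$$
with the $k_i$ not all zero.

Allowing the $k_i$ to range over $D$, choose such an identity with the fewest nonzero $k_i$. Scale it on the right so that one of them is $1$. For $z\in D$, substitute $yz$ for $y$ and subtract the identity multiplied on the right by $z$. This gives $\sum_i a_i\,y\,[z,k_i]=0$, which has fewer nonzero coefficients and so has none. Thus all $k_i$ are central.

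Setting $y=1$ shows that the $a_i$ are linearly dependent over the centre. So $D$ has dimension at most $m^2$ over its centre, a contradiction.

**(b)** Suppose that $C(a)$ is finite. Then $a$ generates a finite field $k$. Left multiplication by $a$ is $k$-linear and is annihilated by the polynomial $X^{|k|}-X=\prod_{c\in k}(X-c)$. Hence $D$ is the sum of the finitely many eigenspaces $\{y:ay=yc\}$, for $c\in k$. If $y$ and $y_0\ne0$ lie in the same eigenspace, then $yy_0^{-1}\in C(a)$. So every eigenspace is finite, and $D$ is finite, a contradiction. ∎
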